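# The isomorphism problem for ω-automatic structures is Σ²₁-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that isomorphism of structures presented by Büchi automata is complete for existential third-order arithmetic, $\Sigma^2_1$. More strongly, every $\Sigma^2_1$ equivalence relation on Cantor space is the isomorphism relation of an automatic family of graphs. Linear orders are strictly simpler: their isomorphism problem is equivalent to true second-order arithmetic. For trees of height $n\ge3$ we prove $\Pi^1_{2n-4}$-hardness, matching the upper bound known under CH. Whether the problem for trees of height 4 is analytical is independent of ZFC + ¬CH. These results answer the three open problems of Kuske, Liu and Lohrey.

## 1. Introduction

A relational structure is *ω-automatic* if it is the quotient, by an ω-regular congruence, of a structure whose universe and relations are recognized by synchronous Büchi automata. The presentation is *injective* if the congruence is equality. The *isomorphism problem* asks whether two presentations define isomorphic structures.

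Write $R=2^\omega$, call its elements *reals*, and put $\mathfrak c=|R|$. A predicate of numbers and reals is *analytical* if it is definable without parameters in second-order arithmetic. It is $\Sigma^2_1$ if it has the form $\exists X\subseteq R\ \varphi$, where $\varphi$ is a formula of second-order arithmetic with the extra predicate $X$. Let $\mathrm{Th}_2$ be the set of true sentences of second-order arithmetic. Let $\mathrm{Iso}(\mathcal T_n)$ be the isomorphism problem for ω-automatic trees of height at most $n$. Reductions are many-one unless stated otherwise.

### Previous results

For automata on finite words, the isomorphism problem is $\Sigma^1_1$-complete [KNRS], even for linear orders [KLL1]. Hjorth, Khoussainov, Montalbán and Nies [HKMN] showed that for ω-automatic structures it is not in $\Sigma^1_2$. Finkel and Todorčević [FT] obtained related results for classes of ω-tree-automatic structures.

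The best previous bounds that I know of are due to Kuske, Liu and Lohrey [KLL2]:

- $\mathrm{Th}_2$ reduces to isomorphism of ω-automatic trees of finite height.
- $\mathrm{Iso}(\mathcal T_3)$ is $\Pi^1_1$-hard and belongs to $\Pi^1_2$.
- For $n\ge4$, $\mathrm{Iso}(\mathcal T_n)$ is hard for $\Pi^1_{n-3}$ and $\Sigma^1_{n-3}$. Under CH it belongs to $\Pi^1_{2n-4}$.

They ask three questions. Is the general problem complete for existential third-order arithmetic? Is the problem for linear orders analytical? Is $\mathrm{Iso}(\mathcal T_n)$ analytical if CH fails?

### New results

An *automatic family* is a family of injectively presented structures given by fixed automata that also read the index (see Section 2).

**Theorem 1.**

1. For every $\Sigma^2_1$ equivalence relation $E$ on $R$ there is an automatic family of graphs $(G(x))_{x\in R}$ with $xEy\iff G(x)\cong G(y)$.
2. The isomorphism problem for ω-automatic structures is $\Sigma^2_1$-complete. Hardness holds for injective presentations of graphs, or of partial orders without three-element chains, even when one of the two structures is fixed.

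**Theorem 2.** The isomorphism problem for ω-automatic linear orders is many-one equivalent to $\mathrm{Th}_2$, both for injective and for arbitrary presentations. Moreover, every ω-automatic linear order embeds in a lexicographic power $\mathbb R^k$, with $k$ computable from the presentation.

Every set Turing reducible to $\mathrm{Th}_2$ is $\Delta^2_1$, and a $\Sigma^2_1$-complete set is not. So linear orders are strictly simpler than graphs, in contrast to the finite-word case.

**Theorem 3.** For $n\ge3$, $\mathrm{Iso}(\mathcal T_n)$ is $\Pi^1_{2n-4}$-hard, even for injective presentations. Hence $\mathrm{Iso}(\mathcal T_3)$ is $\Pi^1_2$-complete, and under CH $\mathrm{Iso}(\mathcal T_n)$ is $\Pi^1_{2n-4}$-complete for all $n\ge3$.

**Theorem 4.** If ZFC is consistent, then each of the following is consistent with ZFC + $\mathfrak c=\aleph_2$.

- (a) $\mathrm{Iso}(\mathcal T_n)$ is analytical for every $n$.
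- (b) $\mathrm{Iso}(\mathcal T_4)$, even for injective presentations, is not Turing reducible to $\mathrm{Th}_2$. In particular it is not analytical.

Height 4 is optimal in (b), since $\mathrm{Iso}(\mathcal T_3)\in\Pi^1_2$ in ZFC.

**Sources of the methods.** Section 2 repackages the polynomial coding of [KLL1, KLL2]. Theorem 1 uses the linearization of inverse systems, in the manner of Higman and Stone [HS], and Waterhouse's empty inverse limit [W]. Its use of cosets is in the spirit of Cai, Fürer and Immerman [CFI]. The upper bound in Theorem 2 combines Arrow's theorem with Ramsey factorizations. Such factorizations were applied to ω-automatic structures, including linear orders, in [KRB, K, AGKP]. Theorem 4 uses results of Martin and Solovay [MS] and of Kanovei and Lyubetsky [KL].

## 2. Automatic families and switches

"Regular" means recognized by a synchronous Büchi automaton. Finite words are padded, natural numbers are written in unary, and tuples are identified with their convolutions $x\otimes y$. Regular relations are effectively closed under first-order definitions.

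An *automatic family* $(A(x))_{x\in X}$ consists of a regular set $X$ and structures $A(x)$ on sets of words, such that "$a\in A(x)$" and each "$\bar a\in S^{A(x)}$" are regular relations in $x,a$ and in $x,\bar a$. For ultimately periodic $x$, one can compute an injective presentation of $A(x)$.

Suppose $A(x,i)$ is an automatic family and $I(x)$ is an automatic family of index sets. Then the disjoint unions $\bigsqcup_{i\in I(x)}A(x,i)$ form an automatic family, with elements $i\otimes a$. The same holds for ordered sums over automatic families of linear orders. Finitely many families can be combined using tags. We use these facts freely. All our constructions of automatic families are effective in the defining formulas.

A *counting function* is a function $x\mapsto|F(x)|$, where $F$ is an automatic family of finite sets of finite words. Below, $x$ may be any tuple of numbers and reals.

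**Lemma 2.1.** For every $\Sigma^0_1$ predicate $P$ there are counting functions $p,q$ with
$$P(x)\iff\exists t\in\mathbb N^r\ \ p(x,t)=q(x,t).$$

*Proof.* Counting functions include constants and number variables. They are closed under sums and products, by taking disjoint unions and Cartesian products. For a real $y$, let $\nu(y,\ell)$ be the number of binary words that precede $y{\restriction}\ell$ length-lexicographically. This is a counting function, and $y{\restriction}\ell$ is computable from its value.

Thus $P(\bar y,\bar n)$ holds iff, for some $\ell$, the tuple $(\nu(y_1,\ell),\dots,\nu(y_m,\ell),\bar n)$ belongs to a certain computably enumerable set. By the Davis–Putnam–Robinson–Matiyasevich theorem, this set is defined by an existentially quantified equation between polynomials with coefficients in $\mathbb N$. Substitute the counting functions into these polynomials. ∎

For a family $\mathcal F$ of rooted trees, let $\mathrm{Tr}(\mathcal F)$ consist of a new root with $\mathfrak c$ copies of each member of $\mathcal F$ attached. All our families have size at most $\mathfrak c$. So the isomorphism type of $\mathrm{Tr}(\mathcal F)$ determines, and is determined by, the *set* of isomorphism types in $\mathcal F$. This operation preserves automatic families.

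Let $\mathrm{St}(m)$ be a root with $m$ leaves attached. The polynomial $\pi(a,b)=(a+b)^2+3a+b$ is injective on $\mathbb N^2$. For $\kappa\in\mathbb N\cup\{\infty\}$ put
$$Z_\kappa=\mathrm{Tr}\{\mathrm{St}(\pi(a,b)) : a\ne b\ \text{ or }\ a=b\ge\kappa\}.$$
These trees have height 2, are pairwise non-isomorphic, and form an automatic family.

**Lemma 2.2.** For every $\Pi^0_1$ predicate $P$ there is an automatic family $Z(x)$ such that $Z(x)\cong Z_\infty$ if $P(x)$, and otherwise $Z(x)\cong Z_k$ for some $k\in\mathbb N$.

*Proof.* Take $p,q$ for $\neg P$ from Lemma 2.1. Apply $\mathrm{Tr}$ to the trees $\mathrm{St}(\pi(a,b))$ with $a\ne b$, together with the trees $\mathrm{St}(\pi(p(x,t)+m,\,q(x,t)+m))$ for all $t,m$. The result is isomorphic to $Z_\kappa$, where $\kappa=\min\{p(x,t):p(x,t)=q(x,t)\}$ and $\min\emptyset=\infty$. ∎

A *switch* for a predicate $P$ is an automatic family $L(x)$ together with two non-isomorphic injectively ω-automatic structures $U,V$, such that $L(x)\cong U$ if $P(x)$ and $L(x)\cong V$ otherwise.

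**Lemma 2.3** (essentially [KLL2]). Every analytical predicate has a switch consisting of trees of bounded height.

*Proof.* For a $\Pi^0_1$ predicate use $\mathrm{Tr}(\{Z_k:k\in\mathbb N\}\cup\{Z(x)\})$. For negation exchange $U$ and $V$. For an existential quantifier over numbers or reals use $\mathrm{Tr}(\{V\}\cup\{L(x,y):y\})$. This is isomorphic to $\mathrm{Tr}\{U,V\}$ if there is a witness, and to $\mathrm{Tr}\{V\}$ otherwise. ∎

## 3. Proof of Theorem 1

### 3.1 From definable structures to automatic graphs

**Lemma 3.1.** Let $(A(x))_{x\in R}$ be structures with universe $R$, in a finite nonempty relational signature, such that each predicate "$\bar a\in S^{A(x)}$" is analytical. There is an automatic family of graphs $G(x)$ with $G(x)\cong G(y)\iff A(x)\cong A(y)$.

*Proof.* Take a tree switch $L_S(x,\bar a)$ for each relation symbol $S$. Build a vertex-coloured graph $B(x)$ as follows. Start with the vertex set $R$. For each $S$ and each tuple $\bar a$ of its arity, add a copy of $L_S(x,\bar a)$ with its parent–child edges. For each position $i$ of $\bar a$, add a connector adjacent to $a_i$ and to the root of that copy. Use the colours "real", "root for $S$", "other tree node" and "$i$-th connector".

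An isomorphism $B(x)\to B(y)$ restricts to a permutation $f$ of $R$ and maps the tree at $(S,\bar a)$ onto the tree at $(S,f\bar a)$. So $f$ is an isomorphism $A(x)\to A(y)$. Conversely, any isomorphism $A(x)\to A(y)$ extends to $B(x)\to B(y)$ by choosing isomorphisms between corresponding trees.

To remove the colours, number them $1,2,\dots$. Subdivide every edge once, and attach to each old vertex of colour $j$ a new cycle of length $2j+1$ through that vertex. These are the only odd cycles. As $B(x)$ has no isolated vertices, each of them has exactly one vertex of degree greater than 2. So the resulting graph $G(x)$ determines $B(x)$. All steps preserve automatic families. ∎

### 3.2 Local solutions

Fix a $\Sigma^2_1$ equivalence relation $E$ on $R$.

**Lemma 3.2.** There are $k$ and an analytical predicate $C$ such that
$$xEy\iff\exists f:R\to R\ \ \forall r_1,\dots,r_k\ \ C(x,y,\bar r,f(r_1),\dots,f(r_k)).$$

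*Proof.* Let $E$ be defined by $\exists X\,\varphi(x,y,X)$. Coding numbers by reals, put $\varphi$ in the form $\forall u_1\exists v_1\cdots\forall u_m\exists v_m\,\psi$. Here all quantifiers range over $R$, and $\psi$ is a Boolean combination of arithmetical predicates and atoms $X(u_i)$, $X(v_i)$.

Use a computable coding $\langle\cdots\rangle$ of tuples to merge $X$ and the Skolem functions into one function. By the axiom of choice, $xEy$ iff there is an $f$ such that $\psi$ holds for all $\bar u$ when $v_i=f(\langle i,u_1,\dots,u_i\rangle)$ and $X(w)$ is read as "$f(\langle0,w\rangle)$ begins with 1".

Take $k=3m$. Let $C(x,y,\bar r,\bar w)$ say the following. For every $\bar u$, if
$$r_i=\langle i,u_1,\dots,u_i\rangle,\qquad r_{m+i}=\langle0,u_i\rangle,\qquad r_{2m+i}=\langle0,w_i\rangle\qquad(1\le i\le m),$$
then $\psi$ holds with $v_i=w_i$, where the truth values of $X(u_i)$ and $X(v_i)$ are the first bits of $w_{m+i}$ and $w_{2m+i}$. ∎

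For $D\subseteq R$, call $g:D\to R$ a *solution for $(x,y)$* if $C(x,y,\bar r,g(\bar r))$ holds for all $\bar r\in D^k$. Restrictions and directed unions of solutions are solutions. We have $xEy$ iff there is a solution with domain $R$.

### 3.3 Linearization

Let $I=R^{\mathbb N}$. For $s\in I$ let $D_s$ be the range of $s$, and write $s\le t$ if $D_s\subseteq D_t$. **Every countable subset of $I$ has an upper bound.**

Let $P_s$ be the set of triples $(x,y,g)$, with $x,y\in R$, such that either

- $g:D_s\to R$ is a solution for $(x,y)$, or
- $g:D_s\to\mathbb N$ is injective.

We regard $\mathbb N$ and $R$ as disjoint. The second kind of triple ensures that every pair $(x,y)$ occurs in every $P_s$.

Let $V_s$ be the $\mathbb F_2$-vector space with basis $P_s$. We identify its vectors with finite subsets of $P_s$. For $s\le t$, restricting $g$ gives a map $P_t\to P_s$, which extends to a linear map $\rho_{ts}:V_t\to V_s$. A *thread* is a family $(d_s)_{s\in I}$ with $d_s\in V_s$ and $\rho_{ts}d_t=d_s$ whenever $s\le t$.

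**Lemma 3.3.** For every thread $(d_s)$ there is an $s_0$ such that $xEy$ for all $(x,y,g)\in d_{s_0}$.

*Proof.* If $s\le t$, every member of $d_s$ is the restriction of a member of $d_t$. Hence $|d_s|\le|d_t|$. These finite sizes are bounded: if $|d_{s_n}|\ge n$ for all $n$, an upper bound $t$ of the $s_n$ would have $d_t$ infinite. Choose $s_0$ with $|d_{s_0}|$ maximal. For $s_0\le s\le t$ we then have $|d_s|=|d_t|$, so restriction is a bijection $d_t\to d_s$.

Let $(x,y,g)\in d_{s_0}$. For each $t\ge s_0$ it has a unique extension $(x,y,g_t)\in d_t$. By uniqueness, $g_t$ extends $g_s$ whenever $s_0\le s\le t$. So $f=\bigcup_{t\ge s_0}g_t$ is a directed union with domain $R$. If $g$ were of the second kind, $f$ would inject $R$ into $\mathbb N$. Therefore $f$ is a solution for $(x,y)$, and $xEy$. ∎

Take an $\mathbb F_2$-vector space with basis $(e_x)_{x\in R}$. Define linear maps $\partial$ from the $V_s$ into it by $\partial(x,y,g)=e_x+e_y$. Then $\partial\rho_{ts}=\partial$.

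**Lemma 3.4.** $xEy$ iff there is a thread with $\partial d_s=e_x+e_y$ for all $s$.

*Proof.* A solution $f$ for $(x,y)$ with domain $R$ gives the thread $d_s=\{(x,y,f{\restriction}D_s)\}$.

Conversely, given such a thread, Lemma 3.3 writes $e_x+e_y$ as a sum of vectors $e_a+e_b$ with $aEb$. Let $\lambda$ be the linear functional with $\lambda(e_a)=1$ iff $aEx$. It vanishes on each of these vectors. So $\lambda(e_y)=\lambda(e_x)=1$. ∎

### 3.4 The structures

Put $o=0^\omega$ and
$$F_s(x)=\{v\in V_s:\partial v=e_x+e_o\}.$$
This set is nonempty, since it contains $\{(x,o,g)\}$ for any injection $g:D_s\to\mathbb N$.

Code each $s\in I$ by a real. Code $(x,y,g)\in P_s$ by $x$, $y$, the kind of $g$, and the sequence $(g(s(n)))_n$. Code a vector of $V_s$ by the lexicographically increasing list of the codes of its members. For each $s$ this coding is injective. In the codes, the relations $s\le t$ and $v\in F_s(x)$, vector addition, and the maps $\rho_{ts}$ are all analytical.

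The structure $A(x)$ has three main parts, named by unary predicates:
$$\mathbb N,\qquad R,\qquad\{(s,v):s\in I,\ v\in F_s(x)\}.$$
Its other relations are:

1. the successor relation on $\mathbb N$, and $\{(n,r)\in\mathbb N\times R:r(n)=1\}$;
2. the pairs $((s,v),r)$ where $r$ is the code of $s$;
3. the triples $((s,v),(s,w),r)$ where $r$ is the code of $v+w$;
4. the pairs $((t,v),(s,\rho_{ts}v))$ where $s\le t$.

Code the elements of the main parts by reals beginning with 0. Add all remaining reals as a fourth part that takes part in no relation. This part has size $\mathfrak c$ for every $x$. Now Lemma 3.1 applies, so Theorem 1(1) follows from the next lemma.

**Lemma 3.5.** $A(x)\cong A(y)$ iff $xEy$.

*Proof.* Suppose $xEy$, and take a thread from Lemma 3.4. Map $(s,v)$ to $(s,v+d_s)$, fix $\mathbb N$ and $R$ pointwise, and use any bijection of the fourth parts. Translation by $d_s$ maps $F_s(x)$ onto $F_s(y)$ and preserves $v+w$. The thread condition gives preservation of relation 4. So this is an isomorphism.

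Conversely, let $\Phi:A(x)\to A(y)$ be an isomorphism. By relation 1 it fixes $\mathbb N$ and $R$ pointwise. By relation 2 it has the form $\Phi(s,v)=(s,\Phi_s(v))$ on the third part. By relation 3,
$$\Phi_s(v)+\Phi_s(w)=v+w.$$
So $d_s=\Phi_s(v)+v$ does not depend on the choice of $v$ in the nonempty set $F_s(x)$, and $\partial d_s=e_x+e_y$. Relation 4 gives $\rho_{ts}(v+d_t)=\rho_{ts}v+d_s$ for $s\le t$ and $v\in F_t(x)$. Thus $(d_s)$ is a thread, and $xEy$ by Lemma 3.4. ∎

### 3.5 Completeness

An isomorphism between presented structures can be given as a set of pairs of ω-words. That such a set induces an isomorphism is expressible in second-order arithmetic, uniformly in the presentations. So the problem is in $\Sigma^2_1$.

Let $S\subseteq\mathbb N$ be $\Sigma^2_1$-complete. Let $E$ have the class $\{0^\omega\}\cup\{0^n10^\omega:n\in S\}$, all other classes being singletons. This relation is $\Sigma^2_1$, and
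$$n\in S\iff G(0^n10^\omega)\cong G(0^\omega).$$
An injective presentation of $G(0^n10^\omega)$ is computable from $n$. For partial orders, replace each graph by the incidence order on its vertices and edges. This proves Theorem 1. ∎

The upper bound applies equally to ω-tree-automatic structures, so their isomorphism problem is also $\Sigma^2_1$-complete. Applying the construction to the relation "$x=y$ or $\sigma$" gives the following.

**Corollary 3.6.** From any $\Sigma^2_1$ sentence $\sigma$ one can compute ω-automatic graphs $G,H$ such that ZFC proves $\sigma\leftrightarrow G\cong H$.

For example, there are two ω-automatic graphs that are isomorphic iff CH holds. Indeed, CH says that $R$ has a linear order in which every point has countably many predecessors.

## 4. Linear orders: the lower bound

We work with linear orders carrying finitely many colours, and remove the colours at the end. Let $\eta$ be the order type of $\mathbb Q$, and write $L\cdot J=\sum_{j\in J}L$.

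Write $[L]$ for $L$ with a new first point and a new last point, the *brackets*. Each construction below uses its own pair of bracket colours, which do not occur inside the orders being bracketed. Consequently:

**(B)** $\sum_{i\in I}[L_i]\cong\sum_{j\in J}[L'_j]$ iff there is an order isomorphism $f:I\to J$ with $L_i\cong L'_{f(i)}$ for all $i$.

### 4.1 Switches for arithmetical predicates

The *shuffle* of a nonempty countable family $(L_t)_{t\in T}$ is $W=\sum_{q\in\mathbb Q}[L_{c(q)}]$, where every fibre of $c:\mathbb Q\to T$ is dense. By back-and-forth, its type does not depend on $c$. Together with (B), and using the same brackets throughout, this gives:

**(S)** $W+[L]+W\cong W$ iff $L\cong L_t$ for some $t$.

**Lemma 4.1** (cf. [KLL1]). If the indices and elements of an automatic family $(L_t)_{t\in T}$ are finite words, then its shuffle has an injective automatic presentation by finite words.

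*Proof.* Take new letters $\mathsf l<\#<\mathsf r$. Order lexicographically the words $t_1d_1\cdots t_{n-1}d_{n-1}t_n\#$, where $n\ge1$, $t_i\in T$ and $d_i\in\{\mathsf l,\mathsf r\}$. Label such a word by $t_n$.

There are no endpoints, as $w\,\mathsf l\,t\#<w\#<w\,\mathsf r\,t\#$. Every label $t$ is dense: if $w\#<w'\#$, then $w'\,\mathsf l\,t\#$ lies between them when $w$ is a prefix of $w'$, and $w\,\mathsf r\,t\#$ does otherwise.

Write an element of $[L_{t_n}]$ on a second track, starting where $t_n$ starts. An automaton compares the first tracks. If they are equal, it runs the automaton for the family from that position. Colours are recognized in the same way. ∎

**Lemma 4.2.** Every arithmetical predicate has a switch consisting of coloured linear orders.

*Proof.* First consider an equation $p(x)=q(x)$ between counting functions. Let $F(a,b)$ consist of $a$ red points followed by $b$ blue points. The family $F(p(x),q(x))$ is automatic, using the length-lexicographic order on the counted sets.

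Let $W$ be the shuffle of the $F(a,b)$ with $a\ne b$, and put $K(a,b)=W+[F(a,b)]+W$. By (S), $K(a,b)\cong W$ iff $a\ne b$. Let $W'$ be the shuffle, with new brackets, of the $K(a,a)$ for $a\in\mathbb N$. Lemma 4.1 applies to $W$ and then to $W'$. The family
$$W'+[K(p(x),q(x))]+W'$$
is the required switch. It is isomorphic to $W'$ if $p(x)=q(x)$, and otherwise to $W'+[W]+W'\not\cong W'$.

Negation exchanges the two types. By Lemma 2.1 it remains to treat $\exists t\in\mathbb N^r$. Given a switch $L(x,t)$ with types $U,V$, form
$$\sum_{(t,m)\in\mathbb N^{r+1}}\big([V]\cdot\eta+[L(x,t)]\big).$$
Order the indices by their maximum entry and then lexicographically. This order is regular and has type $\omega$. If there is no witness $t$, the sum is isomorphic to $[V]\cdot\eta$. If there is one, the dummy index $m$ makes $U$ occur infinitely often, and the sum is isomorphic to $([V]\cdot\eta+[U])\cdot\omega$. These two types differ by (B). ∎

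### 4.2 Real quantifiers

Say that automatic families $A,B$ of coloured linear orders *represent* $P$ if $P(x)\iff A(x)\cong B(x)$. By Lemma 4.2, every arithmetical predicate is represented.

**Lemma 4.3.** If $P(x,h)$ is represented, so are $\forall h\in R\ P(x,h)$ and $\exists h\in R\ P(x,h)$.

*Proof.* We suppress $x$. Let $A(h),B(h)$ represent $P$.

*Universal quantifier.* Let $\hat h$ be the order $\omega$, coloured by the bits of $h$ in two fresh colours. For a family $C$ put
$$\Lambda_hC(h)=\sum_{h\in(R,<_{\rm lex})}[\hat h+C(h)].$$
This operation preserves automatic families. An isomorphism between two such sums must match summands with the same $h$. So $\Lambda_hA(h)\cong\Lambda_hB(h)$ iff $A(h)\cong B(h)$ for all $h$.

*Existential quantifier.* A *flow* is a map $g:2^{<\omega}\to\mathbb F_2$ with $g(s)=g(s0)+g(s1)$ for all $s$. Enumerate $2^{<\omega}$ computably, without repetition, as $(s_n)$. For $i\in\{0,1\}$ and $z\in\mathbb Z^\omega$, let $g_{i,z}$ be the unique flow with
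$$g_{i,z}(\emptyset)=i,\qquad g_{i,z}(s_n0)=z_n\bmod2.$$

The lexicographic order on $\mathbb Z^\omega$ is injectively ω-automatic: code $n\ge0$ by $1^{n+1}0$, code $-n<0$ by $0^n1$, and concatenate. The predicate

> $g_{i,z}(h{\restriction}n)=e$ for all sufficiently large $n$

is arithmetical in $i,h,e$ and the code of $z$. Let $L(i,z,h,e)$ be a switch for it, with types $U,V$ and with colours not used in $A$ or $B$. Define the automatic families
$$C(i,z,h)=\big([L(i,z,h,0)+A(h)]+[L(i,z,h,1)+B(h)]\big)\cdot\mathbb Z,$$
$$X_i=\sum_{z\in\mathbb Z^\omega}[\Lambda_hC(i,z,h)].$$
The type of $C(i,z,h)$ determines, and is determined by, the unordered pair of the types of its two bracketed orders. We claim that $X_0\cong X_1$ iff $A(h)\cong B(h)$ for some $h$.

Suppose $A(h_0)\cong B(h_0)$. Let $\delta$ be the flow that equals 1 exactly on the prefixes of $h_0$. Define $d\in\{0,1\}^\omega\subseteq\mathbb Z^\omega$ by $d_n=\delta(s_n0)$. Then $z\mapsto z+d$ is an order automorphism of $\mathbb Z^\omega$, and $g_{1,z+d}=g_{0,z}+\delta$.

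For $h\ne h_0$, adding $\delta$ changes only finitely many values along $h$, so both switches keep their types. For $h=h_0$, it exchanges the types of the two switches. This leaves the unordered pair unchanged, because $A(h_0)\cong B(h_0)$. So $C(0,z,h)\cong C(1,z+d,h)$ for all $z,h$, and $X_0\cong X_1$.

Conversely, suppose $X_0\cong X_1$. The summand of $X_0$ indexed by the zero sequence $\bar0$ is matched with a summand of $X_1$, indexed by some $z$. Thus $C(0,\bar0,h)\cong C(1,z,h)$ for all $h$. The flow $g_{0,\bar0}$ is zero. The flow $g_{1,z}$ has value 1 at the root, and every node of value 1 has a child of value 1. So it is constantly 1 along some branch $h$. For this $h$, up to isomorphism,
$$\{U+A(h),\ V+B(h)\}=\{V+A(h),\ U+B(h)\}.$$
Since $U\not\cong V$ and the switch has its own colours, $A(h)\cong B(h)$. ∎

Every sentence of second-order arithmetic is effectively equivalent to one with real quantifiers followed by an arithmetical matrix. So we can compute two coloured orders that are isomorphic iff the sentence is true.

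Finally, number the colours $0,1,\dots$ and replace each point of colour $c$ by $\eta+(c+2)+\eta$, a standard device (cf. [FS]). The middle blocks are exactly the maximal finite convex sets with at least two points, so the coloured order can be recovered. Hence $\mathrm{Th}_2$ reduces to isomorphism of injectively ω-automatic linear orders.

## 5. Linear orders: the upper bound

Let $L$ be presented by a regular total preorder $\preceq$ on a regular set of ω-words, the *domain*. We identify words with the elements they represent when this is harmless. Let $\mathrm{tail}(y)$ be the countable set of elements of $L$ represented by words that differ from $y$ in finitely many positions.

We use Arrow's theorem [A] in the following form. Consider finitely many voters and three alternatives, and a rule assigning a total preorder to every profile of total preorders. Suppose the outcome on each pair depends only on the voters' comparisons of that pair, and unanimous strict preferences are respected. Then there is a *dictator*, a voter whose strict preferences are always respected.

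**Lemma 5.1.** There is a colouring $\chi$ of ordered pairs of domain words by $N$ colours, with $N$ computable from the presentation, that has the following property. If $\chi(y_a,y_b)$ is constant for $0\le a<b\le3$, then $\mathrm{tail}(y_0)$ meets the closed interval between $y_1$ and $y_3$.

*Proof.* Take a Büchi automaton for $\preceq$. Let $\mu$ be the morphism from finite words to its finite transition monoid $M$, which also records visits to accepting states. Acceptance of a product $w_0w_1\cdots$ of nonempty words depends only on the sequence $(\mu(w_n))$.

Fix a nonprincipal ultrafilter on $\mathbb N$. Taking limits along it, put
$$\tau(x,y)=\Big(\lim_m\mu\big((x\otimes y)[0,m)\big),\ \ \lim_m\lim_{m'}\mu\big((x\otimes y)[m,m')\big)\Big).$$
Let $\chi(x,y)=(\tau(x,x),\tau(x,y),\tau(y,x),\tau(y,y))$ and $N=|M|^8$.

Let $y_0,\dots,y_3$ be as in the statement. Then $\tau(y_a,y_b)$ depends only on the sign of $a-b$. By successively intersecting finitely many sets in the ultrafilter, choose $0<m_0<m_1<\cdots$ such that, for all $a,b,n$,
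$$\tau(y_a,y_b)=\Big(\mu\big((y_a\otimes y_b)[0,m_n)\big),\ \mu\big((y_a\otimes y_b)[m_n,m_{n+1})\big)\Big).$$
In particular, the comparison of $y_a$ with $y_b$ is the same for all $a<b$. If all four words represent the same element, we are done. We treat $y_0\prec y_1\prec y_2\prec y_3$. The decreasing case is symmetric.

Call $[0,m_0)$ block 0 and $[m_{n-1},m_n)$ block $n$. For $a,b,c\in\{0,1,2,3\}$, let $w(a,b,c)$ agree with $y_a$ on block 0, with $y_b$ on the odd blocks, and with $y_c$ on the remaining blocks. Whether $w(a,b,c)\preceq w(a',b',c')$ depends only on the three comparisons of $a$ with $a'$, $b$ with $b'$, and $c$ with $c'$. Since $y_0\preceq y_0$, every $w(a,b,c)$ belongs to the domain.

Regard the three coordinates as voters. Every total preorder on three alternatives is given by scores in $\{0,1,2\}$, so comparing the words $w(a,b,c)$ defines a rule as in Arrow's theorem. Unanimity holds because $y_0\prec y_1$. Hence there is a dictator.

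Write $\tau(y_0,y_1)=(\alpha,\beta)$ and $\tau(y_1,y_0)=(\alpha',\beta')$. By the choice of the $m_n$, we have $\alpha\beta=\alpha$. The comparison patterns $(<,<,>)$ and $(<,>,<)$ give the sequences
$$\alpha,\beta,\beta',\beta,\beta',\dots\qquad\text{and}\qquad\alpha,\beta',\beta,\beta',\dots.$$
Merging the first two blocks turns the first sequence into the second. So the automaton gives the same answer on both patterns, although the second and third voters have both reversed their preferences. Neither can be the dictator, so the first voter is. Therefore
$$y_1=w(1,1,1)\prec w(2,0,0)\prec w(3,3,3)=y_3,$$
and $w(2,0,0)$ differs from $y_0$ only on block 0. ∎

The next lemma also follows from the theory of Borel orders [HMS].

**Lemma 5.2.** $L$ has no strictly increasing or strictly decreasing sequence of length $\omega_1$.

*Proof.* Suppose $K\subseteq L$ has order type $\omega_1$. Choose words $x_0\prec x_1\prec\cdots$ representing members of $K$, with $x_{n+1}$ above every element of $\mathrm{tail}(x_n)$ that lies below some member of $K$. Ramsey's theorem gives a $\chi$-homogeneous subsequence $y_0,\dots,y_3$. Then $\mathrm{tail}(y_0)$ misses $[y_1,y_3]$, contradicting Lemma 5.1. The decreasing case is symmetric. ∎

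Call a closed interval $[a,b]$ *0-large* if $a<b$. Call it *$(j+1)$-large* if, for every countable $D\subseteq L$, it has a $j$-large closed subinterval disjoint from $D$. Largeness depends only on the order type of the interval and passes to larger intervals. Every $(j+1)$-large interval is $j$-large.

**Lemma 5.3.** For $k=N+1$, no interval is $k$-large.

*Proof.* We first show that every $j$-large interval contains words $(x_\sigma)_{\sigma\in\mathbb N^j}$ with the following property.

> (∗) If $|\rho|<j$, $m<n$, and $\sigma$ extends $\rho m$, then $\mathrm{tail}(x_\sigma)$ misses the convex hull of $\{x_{\sigma'}:\sigma'\text{ extends }\rho n\}$.

For $j=0$ take any word in the interval. In a $(j+1)$-large interval, successively choose $j$-large subintervals $J_0,J_1,\dots$ and apply the induction hypothesis inside each. Choose $J_n$ to avoid the tails of the countably many words already chosen. This gives (∗).

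Now suppose there is such a family for $k$. For each $j<k$, colour the increasing $(2k-j)$-tuples of natural numbers as follows. Write the tuple as $\rho\alpha\beta$ with $|\rho|=j$ and $|\alpha|=|\beta|=k-j$, and give it the colour $\chi(x_{\rho\alpha},x_{\rho\beta})$. By Ramsey's theorem there is an infinite $H\subseteq\mathbb N$ on which each of these colourings has a constant value $c_j$. Since $k>N$, we have $c_i=c_j$ for some $i<j<k$.

Take an increasing sequence $\rho\,\alpha_0\,\rho'\alpha_1\alpha_2\alpha_3$ from $H$, with
$$|\rho|=i,\qquad|\alpha_0|=k-i,\qquad|\rho'|=j-i,\qquad|\alpha_1|=|\alpha_2|=|\alpha_3|=k-j.$$
Put $y_0=x_{\rho\alpha_0}$ and $y_l=x_{\rho\rho'\alpha_l}$ for $l=1,2,3$. The pairs $(y_0,y_l)$ have colour $c_i$. The pairs $(y_l,y_{l'})$ with $1\le l<l'$ have colour $c_j$. So Lemma 5.1 applies, and it contradicts (∗) at $\rho$. ∎

Write $a\sim_jb$ if the closed interval between $a$ and $b$ is not $j$-large. This is an equivalence relation with convex classes. Transitivity is clear for $j=0$. For $j>0$ and $a\le b\le c$, if $D_1,D_2$ witness that $[a,b]$ and $[b,c]$ are not $j$-large, then $D_1\cup D_2\cup\{b\}$ witnesses it for $[a,c]$.

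Thus $\sim_0$ is equality, $\sim_j$ refines $\sim_{j+1}$, and $\sim_k$ relates all elements.

**Lemma 5.4.** Every $\sim_{j+1}$-class $C$ contains a sequence $(a_n)$ such that each point of $C/{\sim_j}$ is determined by its comparisons ($<$, $=$ or $>$) with the classes of the $a_n$.

*Proof.* By Lemma 5.2, $C$ is the union of an increasing sequence of closed intervals. None of them is $(j+1)$-large. The union of their witnessing sets gives a countable set $\{a_n:n\in\mathbb N\}\subseteq C$, which we may take to be nonempty, that meets every $j$-large subinterval of $C$.

If $u<v$ in $C$ and $u\not\sim_jv$, then some $a_n$ lies in $[u,v]$. The classes of $u$ and $v$ compare differently with the class of this $a_n$. ∎

*Proof of Theorem 2.* Take comparisons modulo $\sim_j$ and give them values in $\{-1,0,1\}$. The map $u\mapsto\sum_n2^{-n}\,\mathrm{cmp}(u,a_n)$ then embeds $C/{\sim_j}$ in $\mathbb R$. Choose such an embedding for each $j<k$ and each $\sim_{j+1}$-class $C$. Listing the resulting coordinates for $j=k-1,\dots,0$ embeds $L$ in lexicographic $\mathbb R^k$.

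Now let two presentations of linear orders $L,L'$ be given. Emptiness is decidable, so assume both orders are nonempty. Compute a $k$ that works for both. A countable set of words is coded by one real, so we can compute formulas of second-order arithmetic defining each $\sim_j$.

We construct formulas $\iota_j(a,b)$ saying that the $\sim_j$-classes of $a\in L$ and $b\in L'$ are isomorphic. Let $\iota_0$ be true. Let $C,C'$ be the $\sim_{j+1}$-classes of $a,b$. Given sequences $(a_n)$ in $C$ and $(b_n)$ in $C'$, let $F$ be the set of pairs $(u,v)\in C\times C'$ such that, modulo $\sim_j$, $u$ compares with each $a_n$ as $v$ compares with $b_n$. The formula $\iota_{j+1}(a,b)$ says that there are such sequences for which

- $F$ induces an order isomorphism $C/{\sim_j}\to C'/{\sim_j}$, and
- $\iota_j(u,v)$ holds for all $(u,v)\in F$.

This quantifies only over numbers and reals.

If $\iota_{j+1}(a,b)$ holds, we obtain $C\cong C'$ by gluing isomorphisms between corresponding $\sim_j$-classes. Conversely, an isomorphism $f:C\to C'$ preserves $\sim_j$, because $C$ and $C'$ are convex. Take $(a_n)$ from Lemma 5.4 and put $b_n=f(a_n)$. Then $F$ induces the same map on the quotients as $f$, so $\iota_{j+1}(a,b)$ holds.

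Hence $L\cong L'$ iff the sentence $\exists a\exists b\,\iota_k(a,b)$ belongs to $\mathrm{Th}_2$. Section 4 gives the converse reduction. ∎

## 6. Proof of Theorem 3

We show that one additional level of a tree can absorb two real quantifiers. The induction carries along an automatic family that lists all possible negative outcomes.

A *test of height $n$* for $P(x)$ consists of automatic families $T(x)$ and $N(w)$ and an injectively ω-automatic tree $U$. All these trees have height at most $n$, and they satisfy:

- no $N(w)$ is isomorphic to $U$;
- if $P(x)$, then $T(x)\cong U$;
- if not $P(x)$, then $T(x)\cong N(w)$ for some $w$.

By Lemma 2.2, every $\Pi^0_1$ predicate has a test of height 2. Let $\mathcal B\subseteq R$ be the regular set of words with infinitely many 1s.

**Lemma 6.1.** If $P(x,y,z)$ has a test of height $n\ge2$, then $\forall y\in\mathcal B\ \exists z\in\mathcal B\ P(x,y,z)$ has a test of height $n+1$.

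*Proof.* For a tree $T$ of height at most $n$ and a real $y$, define $T^y$ in two steps. First replace each subtree rooted at depth 2 by two copies with the same parent. Then attach a copy of $\mathrm{St}(2i+1)$ to the root for each $i$ with $y(i)=1$. The height is still at most $n$, and the operation preserves automatic families.

The added children of the root are exactly those with a finite odd number of children. So $T^y$ determines $y$. It also determines the type of $T$, because $\kappa\mapsto2\kappa$ is injective on cardinals. Thus $T_1^{y_1}\cong T_2^{y_2}$ iff $y_1=y_2$ and $T_1\cong T_2$.

Let $T,N,U$ be the given test. Let $y,y_0,z$ range over $\mathcal B$, and let $\mathcal J$ be the family of all $N(w)^y$. Define
$$\begin{aligned}
T'(x)&=\mathrm{Tr}\big(\mathcal J\cup\{T(x,y,z)^y:y,z\}\big),\\
U'&=\mathrm{Tr}\big(\mathcal J\cup\{U^y:y\}\big),\\
N'(x,y_0)&=\mathrm{Tr}\big(\mathcal J\cup\{T(x,y,z)^y:y\ne y_0,\ z\}\big).
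\end{aligned}$$
These are automatic. Apart from the types in $\mathcal J$, the types attached to the root of $T'(x)$ are exactly those of the $U^y$ with $\exists z\,P(x,y,z)$. If this holds for all $y$, then $T'(x)\cong U'$. If it fails at $y_0$, then $T'(x)\cong N'(x,y_0)$. Finally, $N'(x,y_0)$ always omits the type of $U^{y_0}$, so it is never isomorphic to $U'$. ∎

By Kleene's normal form, every $\Pi^1_{2m}$ predicate can be written as $\forall y_1\exists z_1\cdots\forall y_m\exists z_m\,Q$, with $Q\in\Pi^0_1$ and quantifiers over $\mathbb N^{\mathbb N}$. Code $(a_i)\in\mathbb N^{\mathbb N}$ by $0^{a_0}10^{a_1}1\cdots\in\mathcal B$. On codes, $Q$ agrees with a $\Pi^0_1$ predicate of reals. Iterating Lemma 6.1 gives:

**Proposition 6.2.** For $m\ge1$, every $\Pi^1_{2m}$ predicate of numbers and reals has a test of height $m+2$.

Apply this to a $\Pi^1_{2n-4}$-complete set of numbers. The map $x\mapsto(T(x),U)$ proves the hardness claim of Theorem 3. The completeness claims follow from the upper bounds of [KLL2] quoted in Section 1. ∎

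## 7. Proof of Theorem 4

In this section $\mathbf L$ is the constructible universe.

### 7.1 Part (a)

Take a ccc extension of $\mathbf L$ satisfying Martin's axiom and $\mathfrak c=\aleph_2$. Martin and Solovay [MS] proved that MA + ¬CH + $\aleph_1=\aleph_1^{\mathbf L}$ implies that every set of reals of size $\aleph_1$ is coanalytic. In ZFC, every coanalytic set is a union of $\aleph_1$ Borel sets, so it has size at most $\aleph_1$ or contains a perfect set.

In this model, therefore, the sets of reals of size at most $\aleph_1$ are exactly the coanalytic sets without a perfect subset. Using a universal coanalytic set, second-order arithmetic can quantify over them.

Let $A$ be a set of words defined by a second-order formula with real parameters, and let $\equiv$ be the congruence of a presentation. We can express $|A/{\equiv}|\le\aleph_1$ by saying that some set of size at most $\aleph_1$ meets the class of every member of $A$. We can also express countability and, uniformly in $m\in\mathbb N$, $|A/{\equiv}|=m$. Since $\mathfrak c=\aleph_2$, we can express that two such quotients have equal size.

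Two trees of height at most $n+1$ are isomorphic iff, for every child $w$ of either root, the two roots have equally many children whose subtree is isomorphic to the subtree at $w$. By induction on $n$, isomorphism of subtrees of height at most $n$ is analytical, uniformly in the presentations and the nodes. ∎

### 7.2 Part (b)

Trees of height 4 can count the elements of a $\Pi^1_2$ set.

**Lemma 7.1.** For every $\Pi^1_2$ set $P\subseteq R$, the set
$$\{n:\text{exactly }\mathfrak c\text{ members of }P\text{ extend }0^n1\}$$
reduces to $\mathrm{Iso}(\mathcal T_4)$, using injective presentations.

*Proof.* Take a test $T,N,U$ of height 3 for $P$. Form $H_n$ by attaching to a new root $\mathfrak c$ copies of every $N(w)$, and *one* copy of $T(x)$ for each $x$ extending $0^n1$. The multiplicity of the type of $U$ is the number of such $x$ in $P$. So $H_n\cong\mathrm{Tr}(\{U\}\cup\{N(w):w\})$ iff this number is $\mathfrak c$. ∎

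We use the following facts about the version of Jensen's forcing in [KL, Sections 6–7 of the arXiv version]. In $\mathbf L$ there is a set $\mathbb P$ of perfect subtrees of $2^{<\omega}$, ordered by inclusion, containing the full tree and closed under restriction to nodes, such that:

- **(J1)** The finite-support product $\mathbb P^{<\omega}$ of countably many copies of $\mathbb P$ is ccc.
- **(J2)** In every generic extension of $\mathbf L$, the set of reals that are $\mathbb P$-generic over $\mathbf L$ is lightface $\Pi^1_2$.
- **(J3)** In a $\mathbb P^{<\omega}$-generic extension of $\mathbf L$, these reals are exactly the coordinate generic reals.

Let $\mathbb P_n$ consist of the trees in $\mathbb P$ all of whose branches extend $0^n1$. For $z\subseteq\mathbb N$ in $\mathbf L$, let $\mathbb S_z$ be the finite-support product whose $n$-th *column* consists of $\aleph_2$ copies of $\mathbb P_n$ if $n\in z$, and of $\aleph_1$ copies otherwise.

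By (J1) and the Δ-system lemma, $\mathbb S_z$ is ccc. For $z\ne\emptyset$ it forces $\mathfrak c=\aleph_2$, by counting nice names.

**Lemma 7.2.** In an $\mathbb S_z$-generic extension of $\mathbf L$, the reals that are $\mathbb P$-generic over $\mathbf L$ are exactly the coordinate reals.

*Proof.* The coordinate reals are $\mathbb P$-generic. By ccc, every real lies in the extension by a countable subproduct. We may take this subproduct to be isomorphic to the product $\mathbb S$ with $\omega$ copies of each $\mathbb P_n$. So it suffices to treat $\mathbb S$.

In $\mathbb P^{<\omega}$, the conditions $p=(T_0,\dots,T_{m-1})$ with each $T_i$ in some $\mathbb P_n$ are dense. Define $\theta(p)\in\mathbb S$ by listing the entries that belong to $\mathbb P_n$, in order, at the start of column $n$. The map $\theta$ preserves the order and the trivial condition. If $q\le\theta(p)$, then shrinking the entries of $p$ and appending further entries gives $p'\le p$ with $\theta(p')\le q$. Hence $\theta$ is a projection.

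So a $\mathbb P^{<\omega}$-generic $G$ yields an $\mathbb S$-generic $H\in\mathbf L[G]$ with the same set of coordinate reals. Any given condition of $\mathbb S$ belongs to $H$ for a suitable $G$. By (J3), no condition of $\mathbb S$ can force the existence of a further $\mathbb P$-generic real. ∎

**Lemma 7.3.** There is a set $t\in\mathbf L$ such that, for all $z\subseteq\mathbb N$ in $\mathbf L$, $\mathbb S_z$ forces $\mathrm{Th}_2=t$.

*Proof.* Permuting coordinates within columns can make the supports of any two conditions disjoint. So $\mathbb S_z$ is weakly homogeneous, and its trivial condition decides every sentence of second-order arithmetic. The set $t_z$ of forced sentences belongs to $\mathbf L$.

Let $\mathbf L[K]$ be obtained by the countably closed collapse of $\omega_2$ to $\omega_1$. This adds no countable sequences of elements of $\mathbf L$. It also preserves the ccc of $\mathbb S_z$: otherwise a descending $\omega_1$-sequence of conditions would decide an uncountable antichain in $\mathbf L$. Thus $\mathbf L$ and $\mathbf L[K]$ have the same nice $\mathbb S_z$-names for reals.

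Consequently, if $G$ is $\mathbb S_z$-generic over $\mathbf L[K]$, then $\mathbf L[G]$ and $\mathbf L[K][G]$ have the same reals. So $\mathbb S_z$ forces $\mathrm{Th}_2=t_z$ over $\mathbf L[K]$ as well. In $\mathbf L[K]$ all columns have size $\aleph_1$, so $\mathbb S_z\cong\mathbb S_\emptyset$. Hence $t_z=t_\emptyset$. ∎

Let $z\in\mathbf L$ be the Turing jump of $t$, and force with $\mathbb S_z$. In the extension, $\mathfrak c=\aleph_2$ and $\mathrm{Th}_2=t$. Let $P$ be the $\Pi^1_2$ set from (J2). The coordinate reals are pairwise distinct by genericity. By Lemma 7.2, the number of members of $P$ extending $0^n1$ is $\aleph_2$ if $n\in z$ and $\aleph_1$ otherwise.

By Lemma 7.1, $z$ reduces to $\mathrm{Iso}(\mathcal T_4)$ using injective presentations. Since $z$ is not Turing reducible to $t=\mathrm{Th}_2$, neither is $\mathrm{Iso}(\mathcal T_4)$. ∎
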